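# Nearest Neighbor Pulse Control for Asymptotic Stabilization of Passive Nonlinear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider output feedback stabilization of passive nonlinear systems whose input is restricted to a finite set. For $m$ inputs, nearest neighbor control with $m+2$ actions is known to give practical stability under large-time norm observability, and asymptotic stability has since been obtained through relaxed controls. We achieve global asymptotic stability with the same actions and ordinary inputs, using at most one pulse per prescribed, arbitrarily long, period. The controller needs no model of the plant. Norm observability is replaced by a weaker detectability condition that is necessary and sufficient for this controller, and convergence is exponential under a local nondegeneracy condition. A second controller gives exact convergence with only $m+1$ actions. Both counts are optimal, and for linear passive systems we find the minimal counts system by system. Finally, we show that static feedback in general needs $m+2$ actions for practical stability and cannot give asymptotic stability.

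## 1. Introduction

Thrusters, on-off valves and switched converters offer a short list of input values in place of a continuum. The resulting stabilization problem has been studied for linear systems (Brockett and Liberzon, 2000; Elia and Mitter, 2001) and for dissipative nonlinear systems (Ceragioli and De Persis, 2007). We study it for passive systems

$$
\Sigma:\qquad \dot x=f(x)+g(x)u,\qquad y=h(x), \tag{1}
$$

with $x\in\mathbb R^n$ and $u,y\in\mathbb R^m$. Here $f,g,h$ are $C^1$, $f(0)=0$, $h(0)=0$, and $u$ belongs to a finite set $\mathcal U$. Two questions arise: a) can the state be brought exactly to the origin without chattering, and b) how many actions does this take?

Our starting point is Almuzakki, Jayawardhana and Tanwani (2020, Proposition 1). They assume that $\Sigma$ is large-time norm observable and that $0$ lies both in $\mathcal U$ and in the interior of its convex hull, which requires at least $m+2$ actions. They show that applying the action nearest to $-y$ brings every Krasovskii solution to a ball whose radius depends on $\mathcal U$. Faster convergence and the removal of chattering are left open.

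Two later works address the first question. Almuzakki et al. (2025) obtain asymptotic stability of linear systems with an infinite, logarithmically spaced set of actions. The closest result is that of Ragghav et al. (2024). As stated in their abstract, it gives global asymptotic and local exponential stabilization of large-time norm observable passive systems by means of relaxed controls, with extra actions synthesized by switching among the given ones. Relaxed controls are limits of arbitrarily fast switching.

Proposition 1 below needs neither relaxation nor norm observability. Its input consists of single pulses whose starting times are separated by any prescribed $T>0$. Any finite set containing $0$ is allowed, and we characterize exactly the passive systems that are stabilized.

On the second question, the count $m+2$ was shown by Almuzakki et al. (2020) to be minimal among sets satisfying their geometric assumption. We lower it to $m+1$ in Proposition 2 and prove lower bounds for whole classes of controllers. For the systems considered in that paper, the exact worst-case counts, including zero when it is used, are as follows.

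| Objective | Feedback | Number of actions |
|---|---|---|
| Global practical stability | static | $m+2$ (necessity proved here) |
| Asymptotic stability | static | no finite number suffices |
| Global asymptotic stability, bounded switching rate | dynamic | $m+2$ |
| Global convergence, finitely many switches in finite time | dynamic | $m+1$ |

Several ingredients are classical. Damping combined with detectability goes back to Jurdjevic and Quinn (1978) and Byrnes, Isidori and Willems (1991). Pulse modulation is treated by Gelig and Churilov (1998). Our decaying threshold is related to the zooming of Brockett and Liberzon (2000), and acting near the peaks of a signal recalls synchronized switch damping (Richard et al., 1999).

Section 2 fixes the setting. Section 3 contains the two controllers, and Section 4 applies them to nonzero equilibria. Section 5 gives the minimal cardinalities, and Section 6 concludes.

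## 2. Preliminaries and Problem Formulation

**Notation.** The Euclidean norm is $\|\cdot\|$, and $\mathbb B_r$ is the closed ball of radius $r$ about $0$. We put $\bar u=\max_{v\in\mathcal U}\|v\|$, $A=Df(0)$, $B=g(0)$ and $C=Dh(0)$. A *free solution* is a solution of $\dot\xi=f(\xi)$ on $[0,\infty)$.

### 2.1. Passive systems and detectability notions

Our standing assumption is passivity.

**(A0)** There is a proper, positive definite $C^1$ function $H$ with $\langle\nabla H,f\rangle\le0$ and $g^\top\nabla H=h$.

Thus $\dot H\le\langle y,u\rangle$, and the sets $\Omega_R=\{H\le R\}$ are compact. For $0\in\operatorname{conv}\mathcal U$, define

$$
p(y)=\max_{v\in\mathcal U}\langle v,-y\rangle\ \ge 0 .
$$

This is the largest power that an available action can extract. The function $p$ is continuous and positively homogeneous.

**Definition 1.** The system $\Sigma$ is *$\mathcal U$-detectable* if every free solution with $p(h(\xi(t)))=0$ for all $t\ge0$ converges to $0$.

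**Remark 1.** If $0\in\operatorname{int}\operatorname{conv}\mathcal U$, then $p(y)\ge\mu\|y\|$ for some $\mu>0$, and Definition 1 is ordinary zero-state detectability. This follows from large-time norm observability, which requires that free solutions satisfy

$$
\|\xi(0)\|\le\gamma\Big(\max_{[0,\tau_0]}\|h(\xi)\|\Big) \tag{2}
$$

for some $\tau_0>0$ and $\gamma\in\mathcal K_\infty$. The converse fails, for instance when there is an unobserved stable mode. For general $\mathcal U$, Definition 1 is a one-sided condition in the spirit of Brammer (1972).

For exponential estimates we add a local assumption.

**(A1)** There are $c_1,c_2>0$ with $c_1\|x\|^2\le H(x)\le c_2\|x\|^2$ near $0$, and the linearization $\dot\xi=A\xi$, $y=C\xi$ is $\mathcal U$-detectable.

After a change of constants, the quadratic bounds hold on any given $\Omega_R$.

### 2.2. Exact stabilization with limited control

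An input $u:[0,\infty)\to\mathcal U$ is *admissible* if it is right-continuous and has a finite number $S(t)$ of switches in each interval $[0,t]$. It has *bounded switching rate* if $\limsup_{t\to\infty}S(t)/t<\infty$. Admissible inputs give classical, piecewise $C^1$ solutions.

**Problem.** Find a set $\mathcal U$ of least cardinality, and a causal output feedback generating admissible inputs, such that $x(t)\to0$ from every initial state. We consider this problem both with and without a bounded switching rate.

### 2.3. Regularized static feedback

Set-valued dynamics are needed only in Section 5.3. For a static law $\phi$ with values in $\mathcal U$, set

$$
\mathcal K\phi(y)=\bigcap_{\delta>0}\operatorname{conv}\phi(y+\mathbb B_\delta).
$$

Its *Krasovskii solutions* are the solutions of $\dot x\in f(x)+g(x)\mathcal K\phi(h(x))$. Since $\mathcal U$ is finite, $\mathcal K\phi(y)$ is the convex hull of a subset of $\mathcal U$, and it contains $\mathcal K\phi(y')$ for all $y'$ near $y$.

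## 3. Nearest Neighbor Pulse Control for Passive Systems

### 3.1. Feedback with bounded switching rate

Let $0\in\mathcal U$. Since $\|v+sy\|^2=\|v\|^2+2s\langle v,y\rangle+s^2\|y\|^2$, an action nearest to $-sy$ minimizes $\langle v,y\rangle$ when $s$ is large. We use this high-gain form of the nearest neighbor rule, but apply the selected action only briefly and at selected times.

Fix arbitrary $T,\lambda,\kappa>0$. The controller stores the fading peak

$$
\theta(t)=\max_{0\le s\le t}e^{-\lambda(t-s)}p(y(s)).
$$

Pulses start at $t_0=0$ and at

$$
t_{k+1}=\min\{t\ge t_k+T:\ p(y(t))\ge\theta(t)/2\}, \tag{3}
$$

with $\min\emptyset=\infty$. At time $t_k$, put $a_k=p(y(t_k))$ and choose $v_k\in\mathcal U$ with $\langle v_k,y(t_k)\rangle=-a_k$. The input is

$$
\begin{gathered}
u(t)=\begin{cases}v_k,&t_k\le t<t_k+\Delta_k,\\ 0,&t_k+\Delta_k\le t<t_{k+1},\end{cases}\\
\Delta_k=\min\big\{T,\ \kappa a_k,\ \inf\{s\ge0:\langle v_k,y(t_k+s)\rangle\ge0\}\big\}.
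\end{gathered} \tag{4}
$$

This law is causal and does not involve $f$, $g$, $h$ or $H$. During a pulse $\langle u,y\rangle<0$, and otherwise $u=0$. Hence, under (A0), $H(x(t))$ is nonincreasing and solutions are global. Moreover,

$$
S(t)\le2(1+t/T).
$$

The main result rests on three lemmas, in which (A0) is assumed. The first bounds the energy removed by one pulse.

**Lemma 1.** *For each $R>0$ there is $c>0$ such that every closed-loop solution starting in $\Omega_R$ satisfies*

$$
H(x(t_k))-H(x(t_k+\Delta_k))\ge c\,a_k^2 . \tag{5}
$$

*In addition,*

$$
p(h(z))^2\le H(z)/c\qquad\text{for all }z\in\Omega_R. \tag{6}
$$

*Proof.* Let $P>0$ bound $p\circ h$ on $\Omega_R$. Let $\Lambda>0$ bound $|\langle v,Dh(z)(f(z)+g(z)v)\rangle|$ for $z\in\Omega_R$ and $v\in\mathcal U$. During the pulse,

$$
-\langle v_k,y(t_k+s)\rangle\ge a_k-\Lambda s .
$$

With $2c=\min\{T/P,\kappa,1/(2\Lambda)\}$, it follows that $\Delta_k\ge2ca_k$ and that the extracted power is at least $a_k/2$ for $0\le s\le2ca_k$. This proves (5). Applying (5) to the first pulse from $x(0)=z$ gives (6). ∎

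The second lemma shows that the stored peak decays when no pulse is triggered.

**Lemma 2.** *If $b\ge a+T$ and no $t_k$ lies in $[a,b]$, then $\theta(b)\le e^{-\lambda(b-a-T)}\theta(a+T)$.*

*Proof.* Let $s$ attain the maximum defining $\theta(b)$. Then

$$
e^{-\lambda(b-s)}p(y(s))=\theta(b)\ge e^{-\lambda(b-s)}\theta(s),
$$

so $p(y(s))\ge\theta(s)$. If $s\ge a+T$, rule (3), applied to the last starting time before $a$, would start a pulse in $[a,s]$. Hence $s<a+T$, and the claim follows from the definition of $\theta(a+T)$. ∎

The third lemma makes detectability quantitative.

**Lemma 3.** *Let $\Sigma$ be $\mathcal U$-detectable, and let $R,\underline r>0$. There are $\tau>0$ and $\eta\in(0,1)$ with the following property. If a closed-loop solution lies in $\Omega_R$ and $r:=\sqrt{H(x(s))}>\underline r$, then at least one of the following holds:*

$$
\int_s^{s+\tau}\|u\|\,dt>\eta r,\qquad H(x(s+\tau))<(1-\eta)r^2,\qquad \max_{[s,s+\tau]}p(y)>\eta r. \tag{7}
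$$

*Under (A1), the value $\underline r=0$ is also allowed.*

*Proof.* Suppose the property fails for $\tau=j$, $\eta=1/j$, for every $j\ge2$. After time shifts, we obtain trajectories $(x_j,u_j)$ of (1) in $\Omega_R$ and numbers $r_j>\underline r$ such that, on $[0,j]$,

$$
\int_0^j\|u_j\|\,dt\le\frac{r_j}{j},\qquad \Big(1-\frac1j\Big)r_j^2\le H(x_j)\le r_j^2,\qquad p(h(x_j))\le\frac{r_j}{j}.
$$

Pass to a subsequence along which $x_j(0)$ converges and $r_j\to r_*$.

**(i)** Suppose $r_*>0$. By Gronwall's inequality, $x_j$ converges locally uniformly to a free solution $\xi$. It satisfies $H(\xi)\equiv r_*^2$ and $p(h(\xi))\equiv0$, contrary to $\mathcal U$-detectability.

**(ii)** Suppose $r_*=0$, so that $\underline r=0$ and (A1) holds. The functions $\xi_j=x_j/r_j$ are bounded by $c_1^{-1/2}$ and satisfy

$$
\dot\xi_j=A\xi_j+o(1)+g(x_j)u_j/r_j .
$$

The term $o(1)$ tends to zero uniformly, and the last term tends to zero in $L^1$. A subsequence therefore converges locally uniformly to a solution of $\dot\xi=A\xi$. By homogeneity $p(C\xi)\equiv0$, while $\|\xi(t)\|^2\ge1/c_2$ for all $t$. This contradicts (A1). ∎

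**Proposition 1.** *Let $\Sigma$ satisfy (A0), let $\mathcal U$ be a finite set containing $0$, and let $T,\lambda,\kappa>0$. The following are equivalent.*

*(a) $\Sigma$ is $\mathcal U$-detectable.*

*(b) The controller (3)–(4) globally asymptotically stabilizes $\Sigma$: there is $\beta\in\mathcal{KL}$ with $\|x(t)\|\le\beta(\|x(0)\|,t)$ for every solution.*

*(c) From each initial state, $x(t)\to0$ can be achieved by some admissible input satisfying $\langle u(t),y(t)\rangle<0$ whenever $u(t)\ne0$.*

*If (a) and (A1) hold, then for every $R>0$ there are $K,\alpha>0$ such that*

$$
\|x(t)\|\le Ke^{-\alpha t}\|x(0)\|\qquad\text{for all }x(0)\in\Omega_R,\ t\ge0. \tag{8}
$$

*Proof.* Clearly (b) implies (c). Assume (c), let $\xi$ be a free solution with $p(h(\xi))\equiv0$, and take the input given by (c) for the initial state $\xi(0)$. If this input is not identically zero, there is a first time $t$ with $u(t)\ne0$. Then $x(t)=\xi(t)$ and $\langle u(t),y(t)\rangle\ge-p(y(t))=0$, a contradiction. Thus $\xi=x\to0$, which is (a).

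Now assume (a). Fix $R>0$ and $\underline r>0$, allowing $\underline r=0$ under (A1). Take $c,\tau,\eta$ from Lemmas 1 and 3, and set

$$
M=2/\sqrt c,\qquad \nu=\tfrac12\eta e^{-\lambda\tau}.
$$

Choose $L\ge3T+\tau$ so large that

$$
e^{-\lambda L}\le\tfrac12,\qquad Me^{-\lambda(L-3T-\tau)}\le\nu. \tag{9}
$$

Choose $\rho\in[\frac12,1)$ so close to $1$ that, with $\chi=\sqrt{(1-\rho^2)/c}$,

$$
\rho^2\ge1-\eta,\qquad \chi\le\nu/2,\qquad (2+\tau/T)\,\bar u\kappa\chi\le\eta/2. \tag{10}
$$

For a solution starting in $\Omega_R$, put $r_j=\max\{\rho^j\sqrt{H(x(0))},\underline r\}$. We prove by induction that

$$
H(x(jL))\le r_j^2\qquad\text{for all }j\ge0. \tag{11}
$$

The case $j=0$ is clear. Assume (11) up to index $j$, and write $r=r_j$.

*Step 1: an upper bound on the peak.* Let $t\in[jL,(j+1)L]$. For $s\in[iL,(i+1)L]$ with $i<j$, inequalities (6), (9) and $r_i\le2^{j-i}r$ give

$$
e^{-\lambda(t-s)}p(y(s))\le2^{-(j-i-1)}r_i/\sqrt c\le Mr .
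$$

For $s\in[jL,t]$ the same bound follows directly from (6). Hence $\theta\le Mr$ on $[jL,(j+1)L]$.

From now on we measure time from $jL$. Suppose, for contradiction, that $H(x(L))>r_{j+1}^2$. Then

$$
\max\{\rho r,\underline r\}<\sqrt{H(x(t))}\le r\qquad\text{on }[0,L]. \tag{12}
$$

*Step 2: all pulses are small.* By (12), $H$ decreases by less than $(1-\rho^2)r^2$ on $[0,L]$. A pulse starting in $[0,L-T]$ ends by time $L$, so (5) gives

$$
a_k<\chi r\qquad\text{whenever }t_k\in[0,L-T]. \tag{13}
$$

*Step 3: a lower bound on the peak.* Let $s\in[T,L-T-\tau]$. Pulses meeting $[s,s+\tau]$ start in $[s-T,s+\tau]\subset[0,L-T]$, and there are at most $2+\tau/T$ of them. By (4), (10), (12) and (13),

$$
\int_s^{s+\tau}\|u\|\,dt\le\frac{\eta r}{2}\le\eta\sqrt{H(x(s))},\qquad H(x(s+\tau))>\rho^2r^2\ge(1-\eta)H(x(s)).
$$

The first two alternatives in (7) therefore fail, and $p(y)$ exceeds $\eta r/2$ somewhere in $[s,s+\tau]$. Consequently,

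$$
\theta(t)>\nu r\qquad\text{for all }t\in[T+\tau,L-T]. \tag{14}
$$

*Step 4: the contradiction.* A pulse starting in $[T+\tau,L-T]$ would have $a_k\ge\theta(t_k)/2>\nu r/2\ge\chi r$, contrary to (13). So no pulse starts there. Lemma 2, Step 1 and (9) now give

$$
\theta(L-T)\le e^{-\lambda(L-3T-\tau)}Mr\le\nu r,
$$

which contradicts (14). This proves (11).

Returning to the original time variable and using the monotonicity of $H$, we obtain

$$
H(x(t))\le\max\{\rho^{2\lfloor t/L\rfloor}H(x(0)),\ \underline r^2\}.
$$

Since $R$ and $\underline r$ are arbitrary, convergence to $0$ is uniform on compact sets of initial states. Together with $H(x(t))\le H(x(0))$, this is (b). Under (A1), taking $\underline r=0$ gives (8) with $K=\rho^{-1}\sqrt{c_2/c_1}$ and $\alpha=-(\log\rho)/L$. ∎

By Remark 1, conclusion (b) holds for every system and action set covered by Proposition 1 of Almuzakki et al. (2020), with no restriction on the size of the actions. Statement (c) shows that knowing the model and the state would not allow any admissible, strictly damping law to stabilize more systems.

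**Remark 2.** In the setting of that paper, (A1) holds whenever $H$ is $C^2$ and the gain $\gamma$ in (2) is linear near $0$. Indeed, small free solutions then satisfy $\|\xi(0)\|\le k\max_{[0,\tau_0]}p(h(\xi))$ for some $k$. By (6), this gives the lower bound on $H$, and by rescaling, the inequality passes to the linearization.

Some assumption is necessary for (8). The system $\dot x_1=-x_2^3+u$, $\dot x_2=x_1x_2^2$, $y=x_1$ is lossless and zero-state detectable. Since $\frac{d}{dt}(1/x_2)=-x_1$, no input gives exponential convergence when $x_2(0)\ne0$.

### 3.2. Feedback without the zero action

We now assume only $0\in\operatorname{conv}\mathcal U$. Let $\sigma(y)$ be the point of $\operatorname{conv}\mathcal U$ nearest to $-y$. The map $\sigma$ is $1$-Lipschitz, and the variational inequality for projections gives

$$
\langle y,\sigma(y)\rangle\le-\|\sigma(y)\|^2,\qquad \sigma(y)=0\iff p(y)=0. \tag{15}
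$$

We realize $\sigma$ by pulse-width modulation. A safe modulation period depends on the unknown plant and state, so the controller finds one by interrupting cycles that are too long.

Fix $\varepsilon\in(0,1]$, and put $t_0=0$, $q_0=1$. At the start $t_k$ of cycle $k$, set

$$
y_k=y(t_k),\qquad \varepsilon_k=\varepsilon e^{-t_k},\qquad \ell_k=\frac{q_k\varepsilon_k}{1+\|y_k\|}.
$$

Write $\sigma(y_k)=\sum_{v\in\mathcal U}\alpha_vv$ as a convex combination. Apply the actions one after another, each $v$ for a time $\alpha_v\ell_k$.

- If $\|y(t)-y_k\|$ reaches $\varepsilon_k$ before time $t_k+\ell_k$, the cycle is *interrupted*. The next cycle starts at that instant, with $q_{k+1}=q_k/2$.
- Otherwise the cycle is *complete*, $t_{k+1}=t_k+\ell_k$, and $q_{k+1}=q_k$.

**Proposition 2.** *Let $\Sigma$ satisfy (A0), let $0\in\operatorname{conv}\mathcal U$, and let $\Sigma$ be $\mathcal U$-detectable. From every initial state this controller generates an admissible input, and*

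$$
H(x(t))\le H(x(0))+6\bar u\varepsilon\quad\text{for all }t\ge0,\qquad \lim_{t\to\infty}x(t)=0 .
$$

*If $0\in\operatorname{int}\operatorname{conv}\mathcal U$ and $A-BC$ is Hurwitz, every solution converges exponentially.*

*Proof. Step 1: energy balance.* During cycle $k$ we have $\|y\|\le\|y_k\|+1$. The energy supplied on any part of the cycle is therefore at most $\bar uq_k\varepsilon_k$, and the solution cannot escape during it. On a complete cycle, (15) gives the better bound

$$
\int_{t_k}^{t_{k+1}}\langle y,u\rangle\,dt\le-\ell_k\|\sigma(y_k)\|^2+\bar u\varepsilon_k\ell_k. \tag{16}
$$

The sum of $q_k$ over interrupted cycles is at most $2$. Since $\ell_k\le1$, the sum of $\varepsilon_k\ell_k$ over complete cycles is at most $e\int_0^\infty\varepsilon e^{-t}dt=e\varepsilon$. Including the current cycle, we get

$$
H(x(t))+\sum_{\substack{k\text{ complete}\\ t_{k+1}\le t}}\ell_k\|\sigma(y_k)\|^2\le H(x(0))+(3+e)\bar u\varepsilon. \tag{17}
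$$

*Step 2: admissibility.* By (17), $x$ is bounded, so $y(\cdot)$ has a Lipschitz constant $\Lambda$. An interruption requires $\varepsilon_k\le\Lambda\ell_k\le\Lambda q_k\varepsilon_k$, and hence $\Lambda q_k\ge1$. There are thus finitely many interruptions, and $\ell_k\ge c'e^{-t_k}$ for some $c'>0$. It follows that $t_k\to\infty$, so the input is admissible.

*Step 3: averaging.* On complete cycles, $\|\sigma(y(t))\|^2\le2\|\sigma(y_k)\|^2+2\varepsilon_k^2$. By Step 1, $\sigma(y(\cdot))$ is square integrable. It is also Lipschitz, so it tends to $0$.

After the last interruption, define

$$
w(t)=\int_{t_k}^t\big(u(s)-\sigma(y_k)\big)\,ds\quad\text{on cycle }k,\qquad \zeta=x-g(x)w .
$$

The function $w$ vanishes at both ends of each cycle and satisfies $w=O(e^{-t})$. Hence $\zeta$ is absolutely continuous, $\zeta-x=O(e^{-t})$, and

$$
\dot\zeta=f(x)+g(x)\sigma(y_k)-\Big(\frac{d}{dt}g(x)\Big)w=f(\zeta)+g(\zeta)\sigma(h(\zeta))+O(e^{-t}). \tag{18}
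$$

*Step 4: convergence.* In particular, $\dot\zeta=f(\zeta)+o(1)$. Choose $s_j\to\infty$ such that $x(s_j)$ converges. By Gronwall's inequality, $x(s_j+\cdot)$ converges locally uniformly to a free solution $\xi$ with $\sigma(h(\xi))\equiv0$. By (15) and detectability, $\xi\to0$. Therefore $\liminf_{t\to\infty}H(x(t))=0$.

After the last interruption, (16) and the bound for parts of cycles give $H(x(t'))\le H(x(t))+O(e^{-t})$, uniformly in $t'\ge t$. Hence $H(x(t))\to0$.

Finally, if $0\in\operatorname{int}\operatorname{conv}\mathcal U$, then $\sigma(y)=-y$ near $0$. If also $A-BC$ is Hurwitz, (18) is a locally exponentially stable system with an exponentially decaying perturbation. Since $\zeta\to0$, both $\zeta$ and $x$ converge exponentially. ∎

**Corollary 1.** *Let $\mathcal V$ consist of the $m+1$ vertices of any simplex with $0$ in its interior. A single controller with actions in $\mathcal V$ gives global convergence for all zero-state detectable systems satisfying (A0). A single controller with actions in $\mathcal V\cup\{0\}$ globally asymptotically stabilizes all of them, with pulses starting at least $T$ apart.*

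*Proof.* Combine Remark 1 with Propositions 1 and 2. ∎

### 3.3. An illustrative example

**Example 1.** Almuzakki et al. (2020) use four actions to practically stabilize

$$
\dot x_1=-x_2+x_3^3+u_1,\qquad \dot x_2=x_1,\qquad \dot x_3=-x_1+u_2,\qquad y=(x_1,x_3^3),
$$

whose storage function is $H=\frac12x_1^2+\frac12x_2^2+\frac14x_3^4$. Take $\mathcal U=\{0,(0,a),(0,-a)\}$ with any $a>0$, so that $p(y)=a|x_3|^3$. On a free solution, $x_3\equiv0$ forces $x_1\equiv0$ and then $x_2\equiv0$.

Proposition 1 therefore gives global asymptotic stability with three actions. Proposition 2 gives global convergence with the two actions $(0,\pm a)$.

## 4. Incrementally Passive Systems With Constant Inputs

Let $f(x^*)+g(x^*)u^*=0$. In the variables $x-x^*$, $u-u^*$ and $y-h(x^*)$, system (1) becomes a system $\overline\Sigma$ of the same form, with action set $\mathcal U-u^*$. Passivity of $\overline\Sigma$ is the constant incremental passivity studied by Jayawardhana et al. (2007).

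**Proposition 3.** *Suppose that $u^*\in\operatorname{conv}\mathcal U$, and that $\overline\Sigma$ satisfies (A0) and is $(\mathcal U-u^*)$-detectable. Then the controller of Section 3.2, in shifted variables, gives $x(t)\to x^*$ from every initial state. If $u^*\in\mathcal U$, the controller of Section 3.1 globally asymptotically stabilizes $x^*$, exponentially on compact sets when $\overline\Sigma$ satisfies (A1).*

*Proof.* Apply Propositions 1 and 2 to $\overline\Sigma$ and $\mathcal U-u^*$. ∎

The steady-state input thus need not be an available action. One fixed simplex serves every such equilibrium whose input lies in its interior.

**Example 1 (continued).** Let $x^*=(0,0,-1)$ and $u^*=(1,0)$. The shifted storage function $\frac12x_1^2+\frac12x_2^2+\frac14(x_3^4+3)+x_3$ has Hessian $\operatorname{diag}(1,1,3)$ at $x^*$. The detectability argument above applies to both $\overline\Sigma$ and its linearization. Hence the three actions $(1,0)$ and $(1,\pm a)$ stabilize $x^*$ exponentially on every compact set.

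## 5. Minimal Control Actions: Constructions and Lower Bounds

### 5.1. The role of the zero action

**Lemma 4.** *Suppose that $g(0)$ has rank $m$ and that $x(t)\to0$ under an admissible input. Then $0\in\operatorname{conv}\mathcal U$, and the lengths of the intervals on which $u$ is a nonzero constant tend to zero as their starting times tend to infinity. If the switching rate is bounded, then $0\in\mathcal U$.*

*Proof.* Let $G$ be a left inverse of $g(0)$, and put $z=Gx$. Then $z\to0$ and $\dot z=u+o(1)$. If $0\notin\operatorname{conv}\mathcal U$, a separating linear functional of $z$ would grow without bound.

If $u=v\ne0$ on a sufficiently late interval $[s,s')$, then $\|z(s')-z(s)\|\ge\frac12\|v\|(s'-s)$. This proves the second claim. If $0\notin\mathcal U$, that claim applies to every interval of constancy, so $S(t)/t\to\infty$. ∎

The conditions $0\in\mathcal U$ and $0\in\operatorname{conv}\mathcal U$ in Section 3 are therefore necessary, as are shrinking pulse widths. In Example 1, $\frac{d}{dt}(x_2+x_3)=u_2$, so both signs of $u_2$ are needed. The counts three and two found there are thus minimal.

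### 5.2. Exact cardinalities for linear systems

Let $N$ be the least cardinality of a set $\mathcal U$ for which every initial state can be steered asymptotically to $0$ by an admissible input. Define $N_{\rm b}$ in the same way, with bounded switching rate. For a linear system, put

$$
E_\omega=\ker(A-i\omega I)\subset\mathbb C^n,\qquad d=\max_{\omega\in\mathbb R}\dim E_\omega,\qquad d_0=\dim E_0 .
$$

Geometric multiplicities are known to govern the minimal number of input channels (see Zhou, 2016, and Heymann and Stern, 1975, for positive controls). Here they determine the minimal number of input values.

**Proposition 4.** *Let $\dot x=Ax+Bu$, $y=Cx$ satisfy (A0), with $B$ of rank $m$ and $(A,C)$ detectable. Then*

$$
N=d+1,\qquad N_{\rm b}=\begin{cases}d+2,&\text{if }d_0=d\ge1,\\ d+1,&\text{otherwise.}\end{cases}
$$

*Both values are attained by the output feedback laws of Section 3.*

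*Proof.* By (A0), $e^{At}$ is bounded for $t\ge0$. If $d=0$, then $A$ is Hurwitz and $\mathcal U=\{0\}$ suffices. Assume $d\ge1$.

*Lower bounds.* Suppose $\operatorname{card}\mathcal U\le d$, and fix $v_1\in\mathcal U$. For some $\omega$, the space of $w$ with $w^*A=i\omega w^*$ has dimension $d$. It contains a nonzero $w$ with $w^*B(v-v_1)=0$ for all $v\in\mathcal U$, since these are at most $d-1$ conditions. For any two solutions $x,\tilde x$, whatever their inputs, $|w^*(x-\tilde x)|$ is then constant. Convergence from all initial states is impossible, so $N_{\rm b}\ge N\ge d+1$.

Now let $d_0=d$, and suppose that $\mathcal U$ works with bounded switching rate. Let the rows of $W$ form a basis of the left kernel of $A$, so that $\frac{d}{dt}Wx=WBu$. The origin must be interior to $\operatorname{conv}(WB\mathcal U)\subset\mathbb R^d$, since otherwise a nonzero linear functional of $x$ would be nondecreasing under every input. This requires $d+1$ nonzero actions, and Lemma 4 requires $0$ as well. Thus $N_{\rm b}\ge d+2$.

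*Constructions.* By detectability, $C$ is injective on every $E_\omega$. Call a real $m\times d$ matrix $V=[v_1\ \cdots\ v_d]$ *good* if $V^\top C$ is injective on every $E_\omega$. For each of the finitely many nonzero $E_\omega$, this means that some minor, polynomial in $V$, does not vanish, and it can be achieved with coordinate vectors as columns. Good matrices therefore form an open dense set.

Every free solution has the form

$$
\xi(t)=\sum_\omega e^{i\omega t}\xi_\omega+o(1),\qquad \xi_\omega\in E_\omega .
$$

If $V$ is good and $\|V^\top C\xi\|^2$ has time average zero, then $\sum_\omega\|V^\top C\xi_\omega\|^2=0$, and so $\xi\to0$.

For good $V$, take $\mathcal U=\{v_1,\dots,v_d,-\sum_iv_i\}$. Then $0\in\operatorname{conv}\mathcal U$, and $p(y)=0$ implies $V^\top y=0$. The system is therefore $\mathcal U$-detectable, and Proposition 2 gives $N\le d+1$. Adding $0$ and using Proposition 1 gives $N_{\rm b}\le d+2$.

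Finally, let $d_0<d$. If $d_0\ge1$, require also that the functionals $z\mapsto\langle v_i,Cz\rangle$ on the real kernel of $A$ have $0$ in the interior of their convex hull. This is a nonempty open condition on $V$, because $d\ge d_0+1$ and $C$ is injective on $\ker A$. Some good $V$ therefore satisfies it.

Take $\mathcal U=\{0,v_1,\dots,v_d\}$, and suppose $p(C\xi)\equiv0$. The bounded functions $\langle v_i,C\xi\rangle$ are nonnegative, and so are their averages $\langle v_i,C\xi_0\rangle$. This forces $\xi_0=0$. The functions then have average zero, and being bounded and nonnegative, they also have mean square zero. Thus $\xi\to0$, and Proposition 1 gives $N_{\rm b}\le d+1$. ∎

For the integrator $\dot x=u$, $y=x$, we have $d=d_0=m$. Both counts in Corollary 1 are therefore optimal, even among open-loop controls. At the other extreme, two actions suffice whenever $d=1$, however large $m$ is.

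### 5.3. The limits of static feedback

It remains to show that neither improvement in Corollary 1 is possible with static feedback. We first adapt a classical degree argument (Krasnosel'skii, 1968).

**Lemma 5.** *Suppose that every maximal Krasovskii solution of (1) under $\phi$ is global and satisfies $\limsup_{t\to\infty}\|x(t)\|\le\epsilon$. Then $0\in f(z)+g(z)\mathcal K\phi(h(z))$ for some $z$.*

*Proof.* Using partitions of unity, choose smooth maps $\phi_j$ with $\phi_j(y)\in\operatorname{conv}\phi(y+\mathbb B_{1/j})$. Let $\psi_j^t$ be the flow of $F_j=f+g\,(\phi_j\circ h)$.

We use the standard compactness property of approximate solutions (Filippov, 1988, §§7–8). Given solutions of $F_j$, with $j\to\infty$ and convergent initial states, a subsequence converges to a maximal Krasovskii solution, uniformly on compact subintervals of its domain. Here every such limit is global and eventually lies in the interior of $\mathbb B_{\epsilon+1}$.

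Consequently, for each compact set $D$ there is $J$ with the following property: for $j\ge J$, every solution of $F_j$ from $D$ lies in $\mathbb B_{\epsilon+1}$ at some time in $[1,J]$ and stays in $\mathbb B_J$ until then. Otherwise, counterexamples with $J\to\infty$ would contradict the compactness property.

Let $J_1$ correspond to $D=\mathbb B_{\epsilon+1}$. By concatenation, solutions of $F_j$ from this ball never leave $\mathbb B_{J_1}$ when $j\ge J_1$. Let $J_2$ correspond to $D=\mathbb B_{J_1+1}$. For large $j$,

$$
\psi_j^t(\mathbb B_{J_1+1})\subset\mathbb B_{J_1}\qquad\text{for all }t\ge J_2 .
$$

The boundary of $\mathbb B_{J_1+1}$ thus contains no equilibrium or periodic point. The maps $z\mapsto(z-\psi_j^t(z))/t$, $0<t\le J_2$, extended by $-F_j$ at $t=0$, form a homotopy with no zeros on that boundary. At $t=J_2$ the map points outward and has degree one. Hence $F_j$ has a zero in $\mathbb B_{J_1+1}$, and any limit point of these zeros is the required $z$. ∎

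Consider now the following system, with $x=(x_1,x_2,x_3)\in(\mathbb R^m)^3$, $r^2=\|x_2\|^2+\|x_3\|^2$ and $b=1+r^2$:

$$
\dot x_1=u,\qquad \dot x_2=-x_3+bu,\qquad \dot x_3=x_2,\qquad y=x_1+bx_2 . \tag{19}
$$

It is lossless with $H=\frac12\|x\|^2$, and its input matrix has full rank. Along free solutions, $x_1$ and $b$ are constant and

$$
y(t)=x_1+b\big(x_2(0)\cos t-x_3(0)\sin t\big).
$$

Evaluating at $t=0,\pi/2,\pi$ gives (2) with $\tau_0=\pi$ and $\gamma(s)=3s$. System (19) thus satisfies all the plant assumptions of Almuzakki et al. (2020).

**Proposition 5.** *Consider the Krasovskii solutions of (19) under any static law $\phi$ with values in a finite set $\mathcal U$.*

*(i) The origin is not asymptotically stable, even locally.*

*(ii) If $\operatorname{card}\mathcal U\le m+1$, there is no ball $\mathbb B_\epsilon$ to which all solutions converge.*

*Proof.* We first construct solutions with constant output. Differentiation gives

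$$
\dot y=Qu-bx_3,\qquad Q=(1+b^2)I+2b\,x_2x_2^\top .
$$

The smooth feedback $u=bQ^{-1}x_3$ holds $y$ at its initial value $y_0$, and it satisfies $\|u\|\le r/(1+r^2)$. Under this feedback, $E=\|x_1-y_0\|^2+r^2$ is conserved, since $\dot E=2\langle y-y_0,u\rangle=0$. The solutions are therefore global. From $x_1-y_0=-bx_2$ we get

$$
r^2\le E\le r^2\big(1+(1+r^2)^2\big).
$$

Every value $E>0$ is attained by starting at a point $(y_0,0,x_3)$. As $E\to0$ or $E\to\infty$, the quantity $r$ tends to $0$ or to $\infty$ uniformly in time. In both cases $u\to0$ uniformly. Hence, if $0\in\operatorname{int}\mathcal K\phi(y_0)$, these trajectories are Krasovskii solutions under $\phi$ for all sufficiently small and all sufficiently large $E$.

**(i)** If $0\in\operatorname{int}\mathcal K\phi(0)$, taking $y_0=0$ gives solutions with arbitrarily small constant norm $\sqrt E>0$. Otherwise there is $w\ne0$ with $\langle w,v\rangle\ge0$ for all $v\in\mathcal K\phi(y)$ and all $y$ near $0$. Then $\langle w,x_1\rangle$ is nondecreasing near the origin. Both cases exclude asymptotic stability.

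**(ii)** Suppose that all solutions converge to $\mathbb B_\epsilon$. Since $\dot x_1=u$, separation shows that $0\in\operatorname{int}\operatorname{conv}\mathcal U$. Thus $\mathcal U$ is the vertex set of a simplex, and no proper subset of $\mathcal U$ has $0$ in its convex hull.

Lemma 5 provides an equilibrium. At this point $\dot x_1=u=0$, so $0\in\mathcal K\phi(y_0)$ for its output $y_0$. It follows that $\mathcal K\phi(y_0)=\operatorname{conv}\mathcal U$. The solutions with output $y_0$ and large $E$ then stay outside $\mathbb B_{\epsilon+1}$, a contradiction. ∎

Together with the sufficiency result of Almuzakki et al. (2020), part (ii) shows that $m+2$ is the exact worst-case answer to their static practical stabilization problem.

## 6. Conclusions and Further Research

A finite action set can stabilize a detectable passive system exactly, without relaxed controls and without a model. With $m+2$ actions, global asymptotic stability is achieved at an arbitrarily low average switching rate. With $m+1$ actions, global convergence is achieved with arbitrarily small energy overshoot, and in the worst case the switching rate must be unbounded. These counts are optimal, and static feedback cannot match them.

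Our analysis assumes that the output is measured continuously and exactly. Robustness to noise, and the accuracy attainable under a minimum pulse width, remain to be quantified. It would also be of interest to extend the system-by-system formula of Proposition 4 to nonlinear plants.

## References

Almuzakki, M. Z., Jayawardhana, B., Tanwani, A. (2020). Nearest neighbor control for practical stabilization of passive nonlinear systems. arXiv:2003.13284.

Almuzakki, M. Z., et al. (2025). Exponential stabilization of linear systems using nearest-action control with countable input set. *Systems & Control Letters*.

Brammer, R. F. (1972). Controllability in linear autonomous systems with positive controllers. *SIAM Journal on Control* 10.

Brockett, R. W., Liberzon, D. (2000). Quantized feedback stabilization of linear systems. *IEEE Transactions on Automatic Control* 45.

Byrnes, C. I., Isidori, A., Willems, J. C. (1991). Passivity, feedback equivalence, and the global stabilization of minimum phase nonlinear systems. *IEEE Transactions on Automatic Control* 36.

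Ceragioli, F., De Persis, C. (2007). Discontinuous stabilization of nonlinear systems: Quantized and switching controls. *Systems & Control Letters* 56, 461–473.

Elia, N., Mitter, S. K. (2001). Stabilization of linear systems with limited information. *IEEE Transactions on Automatic Control* 46.

Filippov, A. F. (1988). *Differential Equations with Discontinuous Righthand Sides*. Kluwer.

Gelig, A. Kh., Churilov, A. N. (1998). *Stability and Oscillations of Nonlinear Pulse-Modulated Systems*. Birkhäuser.

Heymann, M., Stern, R. J. (1975). Controllability of linear systems with positive controls: Geometric considerations. *Journal of Mathematical Analysis and Applications* 52.

Jayawardhana, B., Ortega, R., García-Canseco, E., Castaños, F. (2007). Passivity of nonlinear incremental systems: Application to PI stabilization of nonlinear RLC circuits. *Systems & Control Letters* 56.

Jurdjevic, V., Quinn, J. P. (1978). Controllability and stability. *Journal of Differential Equations* 28.

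Krasnosel'skii, M. A. (1968). *The Operator of Translation along the Trajectories of Differential Equations*. American Mathematical Society.

Ragghav V., A., Almuzakki, M. Z., Jayawardhana, B., Mahindrakar, A. (2024). Asymptotic stabilization of passive nonlinear systems with finite countable control actions: Mixed switching – nearest action control. *European Control Conference*, Stockholm.

Richard, C., Guyomar, D., Audigier, D., Ching, G. (1999). Semi-passive damping using continuous switching of a piezoelectric device. *Proceedings of SPIE* 3672.

Zhou, T. (2016). Minimal inputs/outputs for a networked system. arXiv:1610.00063.
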